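\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{On the best fair rules for a random object:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three colleagues will share whatever turns up tomorrow. Their manager knows how much each of them likes such an object on average, and will see how much each likes the one that arrives. She promises that, in expectation, nobody will fare worse than under equal division. Bogomolnaia, Moulin, and Sandomirskiy found the most efficient ways to keep this promise for any number of agents: a family of Top-Heavy rules if the object is a good, and a single Bottom-Heavy rule if it is a bad.

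We give a short and elementary proof of both characterizations. One comparison of ratios describes fairness for goods and bads together, and one inequality for partial sums settles the case of a bad, in the stronger sense of stochastic dominance. We also correct the statement for goods: with three or more agents, the Top-Heavy family needs one more member.
\end{abstract}

\section{Introduction}

A rule that must be fair for every distribution of utilities with given means has little freedom. \citet{BMS}, henceforth BMS, showed that for symmetric rules this requirement amounts to explicit bounds on the shares, governed by a single number $\theta\in[0,1]$. Their main result, which consists of one theorem for goods and one for bads, identifies the fair rules whose efficiency cannot be improved.

We prove these two theorems from the definitions. A numerical illustration already contains two of the three ideas of the proof.

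\begin{example}\label{ex}
Three agents have values $x_1,x_2,x_3$ for the object, with average $\overline{x}$. If it is a good, fairness puts a \emph{floor} of $\frac13+\frac\theta2(1-\overline{x}/x_i)$ under the share of each agent with $x_i>0$. The manager does best by paying these floors and giving the rest to the keenest agent. Table~\ref{tab} shows the outcome at two profiles.

\begin{table}[h!]
\centering
\caption{Dividing a good}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
utilities & shares & welfare\\ \hline
$(2,7,0)$ & $\left(\frac13-\frac\theta4,\ \frac23+\frac\theta4,\ 0\right)$ & $\frac{16}{3}+\frac{5\theta}{4}$\\
$(4,5,0)$ & $\left(\frac13+\frac\theta8,\ \frac23-\frac\theta8,\ 0\right)$ & $\frac{14}{3}-\frac{\theta}{8}$\\ \hline
\end{tabular}
\end{table}

A larger $\theta$ helps when agent 1 is below average and hurts when he is above. Hence no value of $\theta$ is best.

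If the object is a bad, fairness puts a \emph{cap} of $\frac13+\frac\theta2(\overline{x}/x_i-1)$ on each share. For the disutilities $(6,10,11)$ the caps are $\frac13+\frac\theta4$, $\frac13-\frac\theta{20}$, and $\frac13-\frac\theta{11}$, so they too move in different directions. But the manager fills the caps starting from the cheapest agent, and what matters to her is their running totals:
\[
\frac13+\frac\theta4,\qquad \frac23+\frac\theta5,\qquad 1+\frac{6\theta}{55}.
\]
All three increase with $\theta$. This is why $\theta=1$ is best for a bad.
\end{example}

\subsection{Overview of the proof and plan of the paper}

Section~\ref{sec:model} recalls the model. The proof then has three parts.

In Section~\ref{sec:fair} we derive the floors and the caps. BMS convexify a function of $n$ variables, take a supporting hyperplane, reduce its $n$ coefficients to one, and bound that coefficient. They do so once for goods and again for bads. We symmetrize the \emph{prior} at the outset, which leaves a single linear constraint. The parameter is then an infimum of ratios, and one argument covers both kinds of object.

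In Section~\ref{sec:goods} we treat goods. BMS use two constructions to compare the Top-Heavy rules with each other, and a third argument for the Proportional rule. We get all the incomparability statements from one segment of profiles, along which the welfare curves cross at a common point.

In Section~\ref{sec:bads} we treat bads, where the saving is largest. BMS build an auxiliary Bottom-Heavy rule for each $\theta$ and show that every fair rule is matched or beaten by one of them. They then rank these rules through a reduction to profiles without ties, a comparison of cut-off agents, and an estimate of the cost difference (their Appendix~A.2). We replace these steps by the one-line inequality~\eqref{eq:key}, which compares any fair rule directly with the optimal one.

One statement has to be amended. BMS list the Top-Heavy rules with $0<\theta\leq1$ only. For $n\geq3$ this list is incomplete, because the rule with $\theta=0$ is also fair and undominated; the second row of Table~\ref{tab} shows it beating all the others. Section~\ref{sec:zero} explains the omission and recovers the original wording for strictly positive utilities. Every other assertion of the two theorems is proved as stated. The estimates of BMS for the Competitive Ratio and the Price of Fairness are separate results, which we do not revisit.

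\subsection{Related literature}

The Fair Share requirement goes back to \citet{Steinhaus}. The model, the rules, and the bounds in Proposition~\ref{prop} are due to BMS, whose proof is the only earlier one we know. We keep their plan of describing fairness first and optimizing second. We also keep two of their short steps for goods: the estimate~\eqref{eq:feasible}, and the passage from floors to domination in Theorem~\ref{th:goods}$(i)$. References to their text follow the arXiv version.

Obtaining a linear bound from two-point distributions is a classical device, the same one that extends a functional by one dimension in the Hahn--Banach theorem. In statistics, \citet[Theorem~1]{Clerico} uses it to describe the e-variables for testing a bounded mean, and \citet{LRR} treat general hypotheses defined by constraints. We carry out the argument in full and need no result from these papers. Comparing lotteries through their distribution functions, as in Section~\ref{sec:bads}, is also standard.

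\citet{GPT} study an adversarial version of the problem for goods, mainly with two agents. They too reduce questions about fairness to instances with very few items, but their goal is to approximate the optimal welfare.

\section{The model}\label{sec:model}

The set of agents is $N=\{1,\dots,n\}$, with $n\geq2$. A \emph{profile} $x\in\R_+^N$ lists their utilities for a good, or their disutilities for a bad. As in BMS, zero coordinates are allowed. Each (dis)utility is measured in units of its own mean, so a \emph{prior} is the law of a random profile $X$ with $\E X_i=1$ for all $i$.

\begin{definition}
An \emph{almost prior-independent} (API) rule is a measurable map $\varphi$ that assigns to each profile $x$ non-negative shares $\varphi_1(x),\dots,\varphi_n(x)$ adding up to $1$. It is \emph{symmetric} if it commutes with permutations of the agents.
\end{definition}

In particular, a symmetric rule gives equal shares to agents with equal values. Put $s=1$ if the object is a good and $s=-1$ if it is a bad.

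\begin{definition}
An API rule $\varphi$ satisfies \emph{Fair Share} if, for every prior and every agent $i$,
\[
s\cdot\E\left[X_i\left(\varphi_i(X)-\frac1n\right)\right]\geq0 .
\]
For brevity, a \emph{fair rule} is a symmetric API rule that satisfies Fair Share.
\end{definition}

\begin{definition}
Let $W_\varphi(x)=\sum_{i}\varphi_i(x)x_i$ be the social welfare (for a bad, the social cost) at $x$. The rule $\varphi$ \emph{dominates} $\psi$ if $sW_\varphi(x)\geq sW_\psi(x)$ at every profile, with strict inequality at some profile.
\end{definition}

The \emph{Equal Split} gives $\frac1n$ to everyone. The \emph{Proportional rule} for a good is $\varphi_i^{pro}(x)=x_i/\sum_jx_j$, with equal shares at $x=0$.

\medskip
\textit{Notation.} For a vector $v$ and a set $M\subseteq N$ we put $v_M=\sum_{i\in M}v_i$; thus $\varphi_M(x)$ is the total share of $M$. We write $\overline{x}=x_N/n$, and $x\gg0$ when all coordinates of $x$ are positive.

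\section{Characterizing fairness for both kinds of object}\label{sec:fair}

Fair Share says that an agent's gain over the Equal Split is non-negative on average. The next statement turns this into a bound at each profile.

\begin{proposition}\label{prop}
A symmetric API rule $\varphi$ is fair if and only if, for some $\theta\in[0,1]$,
\begin{equation}\label{eq:fair}
s\,x_i\left(\varphi_i(x)-\frac1n\right)\geq\frac{\theta}{n-1}\,(x_i-\overline{x})
\qquad\text{for all } i\in N,\ x\in\R_+^N .
\end{equation}
\end{proposition}

\begin{proof}[Proof of sufficiency]
Under any prior the right-hand side has mean zero.

\smallskip
\noindent\textit{Proof of necessity.}
By symmetry it suffices to consider agent $1$. Put
\[
g(x)=s\,x_1\left(\varphi_1(x)-\frac1n\right),\qquad d(x)=x_1-\overline{x}.
\]
We claim that for every random profile $X$ with finitely many values, whatever its means,
\begin{equation}\label{eq:claim}
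\E\, d(X)=0\quad\Longrightarrow\quad \E\, g(X)\geq0 .
\end{equation}
Shuffle the coordinates $2,\dots,n$ of $X$ by an independent uniform permutation. This changes neither $g(X)$ nor $d(X)$. Agents $2,\dots,n$ now have a common mean $c$, and $\E\,d(X)=0$ gives $\E X_1=c$ as well. Choose $p\in(0,1)$ with $pc<1$. Draw $X$ with probability $p$, and otherwise take the profile with all coordinates equal to $\frac{1-pc}{1-p}$, at which $g=0$ by symmetry. This mixture has unit means, so Fair Share gives $p\,\E\,g(X)\geq0$, proving~\eqref{eq:claim}.

Whenever $d(x)>0>d(y)$, we can apply~\eqref{eq:claim} to the lottery over $x$ and $y$ with probabilities proportional to $1/d(x)$ and $-1/d(y)$. It yields
\begin{equation}\label{eq:ratio}
\frac{g(x)}{d(x)}\geq\frac{g(y)}{d(y)} .
\end{equation}
Let $\delta=\inf\{g(x)/d(x):d(x)>0\}$. Taking $y=(0,1,\dots,1)$ in~\eqref{eq:ratio} shows that $\delta\geq0$. The inequality $g\geq\delta d$ holds where $d>0$ by the definition of $\delta$, where $d<0$ by~\eqref{eq:ratio}, and where $d=0$ by~\eqref{eq:claim} with a deterministic $X$. This is~\eqref{eq:fair} with $\theta=(n-1)\delta$.

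One profile shows that $\theta\leq1$. For a good take $x=(1,\dots,1,0)$: here $d(x)=\frac1n$, and $g(x)\leq\frac1{n-1}-\frac1n$ because $n-1$ agents have equal shares. For a bad take $x=(1,0,\dots,0)$: here $d(x)=\frac{n-1}n$ and $g(x)\leq\frac1n$. In both cases $\delta\leq g(x)/d(x)\leq\frac1{n-1}$.
\end{proof}

\section{Goods: The Top-Heavy family}\label{sec:goods}

\subsection{The undominated rules}

For a good, \eqref{eq:fair} says that each share $\varphi_i(x)$ is at least the floor
\[
\ell_i^\theta(x)=\max\left\{\frac1n+\frac{\theta}{n-1}\left(1-\frac{\overline{x}}{x_i}\right),\,0\right\}\ \text{ if }x_i>0,
\qquad \ell_i^\theta(x)=0\ \text{ if }x_i=0 .
\]
The floors can always be paid. Let $K$ be the set of agents with a positive floor, and $k=|K|$. The Cauchy--Schwarz inequality gives $\overline{x}\sum_{i\in K}\frac1{x_i}\geq\frac{x_K}{n}\sum_{i\in K}\frac1{x_i}\geq\frac{k^2}{n}$. Hence
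\begin{equation}\label{eq:feasible}
\sum_{i\in N}\ell_i^\theta(x)\leq\frac kn+\frac{\theta k}{n-1}\left(1-\frac kn\right)\leq1,
\end{equation}
since either $k=n$ or $\theta k\leq n-1$.

\begin{definition}
Call $i$ a \emph{top} agent at $x$ if $x_i=\max_jx_j$. For $\theta\in[0,1]$, the \emph{Top-Heavy rule} $\varphi^\theta$ gives $\ell_i^\theta(x)$ to every agent $i$ who is not top, and divides the remainder equally among the top agents.
\end{definition}

For $\theta>0$ these are the rules of BMS. The top agents have a common floor, and by~\eqref{eq:feasible} they receive at least that much. Thus every $\varphi^\theta$ is well defined and, by Proposition~\ref{prop}, fair.

\begin{theorem}[for goods]\label{th:goods}\
\begin{enumerate}
\item[$(i)$] Every fair rule equals, or is dominated by, a rule $\varphi^\theta$ with $\theta\in[0,1]$. Any $\theta$ for which the rule satisfies~\eqref{eq:fair} will do.
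\item[$(ii)$] For $n=2$, the rule $\varphi^1$ dominates $\varphi^\theta$ for all $\theta<1$.
\item[$(iii)$] For $n\geq3$, the rules $\varphi^\theta$, $\theta\in[0,1]$, are distinct, and no fair rule dominates any of them.\footnote{Neither does an asymmetric API rule satisfying Fair Share: its average over all relabelings of the agents would be a fair rule that still dominates $\varphi^\theta$.}
\item[$(iv)$] For $n\geq3$, the rule $\varphi^\theta$ dominates the Proportional rule if and only if $\theta=\frac{n-1}{n}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of $(i)$]
With $m=\max_jx_j$, every rule satisfies
\begin{equation}\label{eq:loss}
W_\varphi(x)=m-\sum_{i:\,x_i<m}(m-x_i)\,\varphi_i(x).
\end{equation}
If $\varphi$ is fair, take $\theta$ as in~\eqref{eq:fair}. Then $\varphi_i(x)\geq\ell_i^\theta(x)=\varphi_i^\theta(x)$ for each $i$ in this sum, so $W_\varphi(x)\leq W_{\varphi^\theta}(x)$. Equality forces all these shares to agree, and then the shares of the top agents agree by symmetry. So the inequality is strict wherever the two rules differ.

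\smallskip
\noindent\textit{Proof of $(ii)$.}
When $n=2$, an agent who is not top has $x_i<\overline{x}$, so his floor is non-increasing in $\theta$. At $x=(2,3)$ it equals $\frac12-\frac\theta4$ and is strictly decreasing. Now apply~\eqref{eq:loss}.

\smallskip
\noindent\textit{Proof of $(iii)$ and $(iv)$.}
Consider $x=(a,\,n-a,\,0,\dots,0)$ for $a$ close to $1$. Here $\overline{x}=1$, and agent $2$ is the only top agent because $n\geq3$. Agent $1$ gets
\begin{equation}\label{eq:cross}
\varphi_1^\theta(x)=\frac1n+\frac{\theta}{n-1}\left(1-\frac1a\right),\qquad \varphi_1^{pro}(x)=\frac an .
\end{equation}
Each of these rules gives the rest to agent $2$, so a smaller share for agent $1$ means a larger welfare. At $a=1$ all the functions in~\eqref{eq:cross} equal $\frac1n$, and their slopes are $\frac\theta{n-1}$ and $\frac1n$, respectively. Two of them with different slopes cross at $a=1$, and then each of the two rules is strictly better than the other at some profile.

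Hence the Top-Heavy rules are distinct and none dominates another. If a fair rule dominated $\varphi^\theta$, then by $(i)$ so would a Top-Heavy rule. This proves $(iii)$.

For the same reason, $\varphi^\theta$ can dominate $\varphi^{pro}$ only if $\frac\theta{n-1}=\frac1n$. For this $\theta$ the Proportional rule satisfies~\eqref{eq:fair}: this is trivial at $x=0$, and elsewhere
\[
x_i\left(\frac{x_i}{x_N}-\frac1n\right)-\frac{x_i-\overline{x}}{n}=\frac{(x_i-\overline{x})^2}{x_N}\geq0 .
\]
The two rules differ by~\eqref{eq:cross}, so $(i)$ completes the proof of $(iv)$.
\end{proof}

\subsection{The endpoint of the family}\label{sec:zero}

BMS state $(i)$ with $0<\theta\leq1$. For $n=2$ their version follows from $(i)$ and $(ii)$. For $n\geq3$ it is false: by $(iii)$, the fair rule $\varphi^0$ is neither equal to nor dominated by any $\varphi^\theta$ with $\theta>0$.

Their proof discards $\theta=0$ on the ground that the rule must then be the Equal Split. But with $\theta=0$, condition~\eqref{eq:fair} guarantees the share $\frac1n$ only to agents with positive utility. The rule $\varphi^0$ honors this guarantee and hands the shares of the zero-utility agents to the top agents.

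Zero utilities are the only source of the discrepancy. A rule satisfying~\eqref{eq:fair} with $\theta=0$ does coincide with the Equal Split at every $x\gg0$. In turn, $\varphi^1$ dominates the Equal Split: summing~\eqref{eq:fair} over $i$ gives $W_{\varphi^1}(x)\geq\overline{x}$, and this is strict at $x=(b,1,\dots,1)$ for large $b$, where agent $1$ gets everything. So $(i)$ holds with $0<\theta\leq1$ when rules are compared on strictly positive profiles.\footnote{The original theorem also holds word for word if zeros are banned from the model altogether. In the proof of Proposition~\ref{prop}, replace the zeros of the three special profiles by $\varepsilon$ and let $\varepsilon\to0$. The strict comparisons drawn from~\eqref{eq:cross} persist at nearby positive profiles, because $\varphi^{pro}$ and the rules $\varphi^\theta$, $\theta>0$, are continuous at the profiles used there.}

\section{Bads: The Bottom-Heavy rule}\label{sec:bads}

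For a bad and a profile $x\gg0$, \eqref{eq:fair} says that each share $\varphi_i(x)$ is at most the cap
\[
c_i^\theta(x)=\frac1n+\frac{\theta}{n-1}\left(\frac{\overline{x}}{x_i}-1\right).
\]
For $t\geq0$, let $L(t)=\{i:x_i\leq t\}$. The total cap $c^\theta_{L(t)}(x)$ of these agents is non-decreasing in $\theta$, because
\begin{equation}\label{eq:key}
\sum_{i\in L(t)}\left(\frac{\overline{x}}{x_i}-1\right)\ \geq\ \sum_{i\in L(t)}\left(1-\frac{x_i}{\overline{x}}\right)\ \geq\ 0 .
\end{equation}
The first inequality is $u+\frac1u\geq2$. The second holds because the smallest coordinates of $x$ average at most $\overline{x}$.

In particular $c_N^1(x)\geq c_N^0(x)=1$. So the caps $c_i^1(x)=\frac{x_{N\setminus\{i\}}}{n(n-1)x_i}$, which are positive, leave room for the whole object, and the following rule of BMS is well defined.

\begin{definition}
At $x\gg0$, the \emph{Bottom-Heavy rule} $\beta$ serves the agents in increasing order of disutility, treating tied agents as one group. Each agent $i$ receives $c_i^1(x)$, until a group is reached whose total cap exceeds what is left. That group shares the remainder equally, and later groups get nothing. If $x$ has zero coordinates, the agents with $x_i=0$ share the object equally.
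\end{definition}

\begin{theorem}[for bads]\label{th:bads}
For every $n\geq2$, the Bottom-Heavy rule is fair and dominates all other fair rules. Moreover, every fair rule $\varphi$ satisfies
\begin{equation}\label{eq:sd}
\varphi_{L(t)}(x)\leq\beta_{L(t)}(x)\qquad\text{for all }x\in\R_+^N,\ t\geq0 .
\end{equation}
\end{theorem}

If shares are read as probabilities, \eqref{eq:sd} says that the disutility of the agent who ends up with the bad is stochastically smallest under $\beta$.

\begin{proof}
For $\theta=1$, condition~\eqref{eq:fair} reads $x_i\varphi_i(x)\leq\frac{x_{N\setminus\{i\}}}{n(n-1)}$. The rule $\beta$ meets it at $x\gg0$ by construction, and elsewhere because $x_i\beta_i(x)=0$. So $\beta$ is fair.

Let $\varphi$ be fair, with $\theta$ as in~\eqref{eq:fair}. If $x$ has a zero coordinate, then $\beta_{L(t)}(x)=1$ and~\eqref{eq:sd} is clear. If $x\gg0$, then~\eqref{eq:key} gives
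\[
\varphi_{L(t)}(x)\leq\min\left\{1,\,c^\theta_{L(t)}(x)\right\}\leq\min\left\{1,\,c^1_{L(t)}(x)\right\}=\beta_{L(t)}(x).
\]
This proves~\eqref{eq:sd}. Since $W_\varphi(x)=\int_0^\infty\big(1-\varphi_{L(t)}(x)\big)\,dt$, we get
\[
W_\varphi(x)-W_\beta(x)=\int_0^\infty\big(\beta_{L(t)}(x)-\varphi_{L(t)}(x)\big)\,dt\geq0 .
\]
The integrand is a non-negative right-continuous step function, so the integral is zero only if the integrand vanishes for all $t\geq0$. Each group of tied agents then has the same total share under both rules, and $\varphi(x)=\beta(x)$ by symmetry. Hence $\beta$ has a strictly lower cost wherever the two rules differ.
\end{proof}

\section{Conclusion}

Goods and bads obey the same fairness condition~\eqref{eq:fair}, up to a sign. The two theorems differ because of the way the bounds enter the objective. For a good, the floor of every agent below the top is paid separately, and with three or more agents such a floor may rise or fall with $\theta$. For a bad, the caps matter only through their totals over the cheapest agents, and by~\eqref{eq:key} these totals are all largest at $\theta=1$.

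\end{document}
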